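\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.2in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
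\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The degree threshold for subvarieties of universal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the universal hypersurface of degree $d$ and dimension $n$. Huang, Kadets and Martin proved that a subvariety of $X$ of degree $kd$ is cut out by a variety of degree $k$ if $d\geq 4kn+3k^3-k^2+1$. We find the exact threshold in $k$ when $d$ exceeds a constant multiple of $n$: the conclusion holds for all $k\leq d-3$, and for $n\geq2$ it fails for $k=d-2$. We also show that a hypothesis relating $d$ to $n$ cannot be avoided: for $n\gg d,k$, points of degree $kd$ are dense in $\Sym^{kd}X$.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be the function field of the space of degree $d$ hypersurfaces in $\PP^{n+1}_\C$, and let $X_{n,d}\subset\PP^{n+1}_K$ be the \emph{universal} hypersurface. The degree of a subvariety of $X_{n,d}$ is always a multiple of $d$. We say that an effective cycle on $X_{n,d}$ is \emph{cut out} if it equals $Y\cdot X_{n,d}$ for an effective cycle $Y$ on $\PP^{n+1}_K$ with no component in $X_{n,d}$.

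\begin{question}\label{q}
For which $n,d,k$ is every effective cycle of degree $kd$ on $X_{n,d}$ cut out?
\end{question}

For zero-cycles the question goes back to Farb \cite[Problem 3.5]{Farb} and Ma. Huang, Kadets and Martin \cite[Theorem 1.2]{HKM} gave a positive answer for $d\geq 4kn+3k^3-k^2+1$, which reaches cycles of degree about $d^{4/3}$. Our main result shows that the first exceptions occur in degree exactly $d(d-2)$.

\begin{theorem}\label{main}
There is an absolute constant $c_0$ with the following property. Let $n,d,k$ be positive integers such that either
\[\textup{(a)}\ \ d\geq 4n+4k-1,\qquad\text{or}\qquad \textup{(b)}\ \ d\geq c_0n\ \text{ and }\ k\leq d-3.\]
Then every effective cycle of degree $kd$ on $X_{n,d}$ is cut out by a unique effective cycle of degree $k$. For all $n\geq2$ and $d\geq4$, there is a point of degree $d(d-2)$ on $X_{n,d}$ which lies on no curve of degree $d-2$.
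\end{theorem}

Range (a) contains the range of \cite{HKM} and has a short proof. Most of the work goes into range (b). We have not computed $c_0$.

One would like to drop the hypothesis $d\geq c_0n$. For $k=1$ this would say that degree $d$ points are collinear whenever $d\geq4$, in agreement with the counterexamples for $d=3$ in \cite[Theorem 1.3]{HKM}. Our second result shows that this is false for every $d$ and $k$.

\begin{theorem}\label{dense}
Let $d\geq2$ and $k\geq1$. If $n$ is large enough in terms of $d$ and $k$, then the points of degree $kd$ on $X_{n,d}$ are dense in $\Sym^{kd}X_{n,d}$. In particular, for $d\geq3$ they do not all lie on curves of degree $k$.
\end{theorem}

This answers both versions of \cite[Question 8.3]{HKM} for $d\geq 3$. The proof also disproves a conjecture of Ma \cite{Ma} on generic marked hypersurfaces; see Remark \ref{ma}.

\subsection{Outline of the main argument}

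As in \cite{HKM}, we treat points first. Let $S$ be a point of least degree $kd$ which is not cut out. The starting point of \cite{HKM} is a Cayley--Bacharach condition in degree $d-2n-2$. We derive it from a trace identity, which we also use in a finer form. It places $S$ either on a curve of degree slightly larger than $k$ or on a surface of bounded degree.

If $S$ lies on such a curve $C$, then the residual cycle $C\cdot X_{n,d}-S$ is cut out. We show that it is supported on one or two lines. Comparing the number of parameters of $C$ with its order of contact with $X_{n,d}$ along these lines gives $k\geq d-2$.

On a surface of degree at least three, the finer trace identity produces a curve to which this argument applies. Planes and quadrics need a Franchetta-type theorem for a surface that varies with the hypersurface. We prove it by continuing the divisor class of $S$ along a pencil.

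Several ideas come from earlier work. The vector fields in the trace identity are those of Clemens, Ein and Voisin \cite{Clemens,Ein,V94}. Proposition \ref{dichotomy} follows the interpolation method of Chardin and Philippon \cite{CP}. The continuation argument is a form of the Borel--Dwork criterion \cite{Dwork}, close to \cite{HiM}; for a fixed linear system see \cite{Woolf}. The passage to cycles of higher dimension is a variant of the focal method of \cite{CC}. The proof of Theorem \ref{dense} combines Brauer's induction on systems of forms, as developed by Bik, Draisma and Snowden \cite{BDS}, with the smoothing of a union of conjugate lines, in the spirit of Koll\'ar \cite{Kollar}.

\section{Setup and notation}

We use the following notation.
\begin{itemize}
\item $N=n+1$, $V=\C[x_0,\dots,x_N]_d$, $K=\C(\PP V)$ and $X=X_{n,d}$.
\item $F=\sum a_Ix^I$ is the equation of $X$ in which $x_0^d$ has coefficient $1$. The other $a_I$ are independent generators of $K$.
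\item $P_j$ is the space of forms of degree $j$ over $K$. For a subscheme $Y$, we write $I_Y(j)\subset P_j$ for the degree $j$ part of its ideal, $h_Y$ for its Hilbert function, and $\Delta h_Y(j)=h_Y(j)-h_Y(j-1)$.
\item $H$ is the hyperplane class.
\end{itemize}
Subvarieties are defined over $K$ unless they are called geometric. A closed point is identified with its set of geometric points.

For $G\in P_d$ let $\partial_G$ be the $\C$-derivation of $\Kbar$ with $\partial_GF=G-G(1,0,\dots,0)F$. Every $\C$-derivation of $K$ has this form, and $\partial_F=0$. For $p\in X(\Kbar)$, the vector $\partial_Gp\in T_p\PP^N$ satisfies
\begin{equation}\label{move}
dF(\partial_Gp)=-G(p).
\end{equation}

The first lemma is standard; compare \cite[Lemma 2.1]{HKM}.

\begin{lemma}\label{index}
The degree of every cycle on $X$ is divisible by $d$. Let $F_1,F_2$ be independent generic forms of degrees $d_1,d_2$. Over the field generated by their coefficients, every zero-cycle on $\{F_1=0\}\times\{F_2=0\}$ has degree divisible by $d_1d_2$. If $d_1=2$, every zero-cycle on the variety of lines of $\{F_1=0\}$ has degree divisible by $4$.
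\end{lemma}
\begin{proof}
Each of these varieties is the zero locus of the generic member of a space of sections generating a vector bundle. The total space of the family is a vector bundle over the ambient variety, so all cycle classes are restricted from there. The top Chern classes of the three bundles are $dH$, $d_1d_2H_1H_2$ and $4c_1c_2$.
\end{proof}

\begin{lemma}\label{bezout}
\textup{(1)} If a reduced geometric curve $C$ of degree less than $d$ contains a reduced cycle $C'\cdot X$, then $C\supset C'$. In particular, a reduced zero-cycle of degree less than $d^2$ is cut out by at most one geometric curve, which is then defined over $K$.

\textup{(2)} Suppose that $k'<d$ and all points of degree at most $k'd$ are cut out. Then $C\mapsto C\cdot X$ is a bijection from the integral curves of degree at most $k'$ to these points.
\end{lemma}
\begin{proof}
A component of $C'$ of degree $e$ has $de$ points on $C$, so (1) follows from B\'ezout's theorem. In (2), Lemma \ref{index} gives $C\not\subset X$. A closed point of $C\cap X$ has the form $C'\cdot X$, and $C'=C$ by (1).
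\end{proof}

\begin{lemma}\label{lines}
Let $d\geq5$, let $\ell\subset\PP^N_K$ be a line and let $Q=\ell\cap X$. Then $\Gal(\Kbar/K)$ acts primitively on $Q$. For $q\in Q$, no line defined over $K(q)$ meets $X$ at $q$ with multiplicity at least $3$.
\end{lemma}
\begin{proof}
Specialize $F$ to a generic product $F_1F_2$ with $d_1=\deg F_1\in\{2,3\}$. The corresponding local ring of $\PP V$ is regular, so it is dominated by a valuation ring with the same residue field. Extend the valuation to $\Kbar$. Every Galois automorphism of the residue field lifts to the decomposition group.

The limit of $\ell$ meets $\{F_i=0\}$ in a set $Q_i$. By Lemma \ref{index}, $|Q_i|=d_i$ and $Q_1\times Q_2$ is a single Galois orbit. Hence $Q$ specializes bijectively to $Q_1\sqcup Q_2$. An invariant equivalence relation on $Q$ either contains $Q_1\times Q_2$, and then has one class, or is disjoint from it, and then its classes have size dividing $d_1$. The two values of $d_1$ give primitivity.

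Now take $d_1=2$ and suppose that a line as in the statement exists. Its conjugates through the points specializing to $Q_1$ specialize to lines on the quadric $\{F_1=0\}$. They form a zero-cycle of degree $2$ on its variety of lines, contrary to Lemma \ref{index}.
\end{proof}

\section{Traces and Cayley--Bacharach conditions}

Let $\calX\subset\PP V\times\PP^N$ be the universal family and $M=\dim\PP V$. Let $da=\bigwedge da_I$, and let $\Omega$ generate $\omega_{\PP^N}(N+1)$. The residue $\omega=\Res(\Omega\wedge da/F)$ generates $\omega_\calX(N+1-d)$ over the affine chart of $\PP V$, and has a pole of order $M$ at infinity.

An \emph{admissible field of degree $j$} is a $K$-linear combination of twisted vector fields of the following two kinds:
\begin{itemize}
\item $\sum B_l\partial_{G_l}$, where $G_l\in V$, $B_l\in\C[x]_j$ and $\sum B_lG_l=0$;
\item an element of $\C[x]_j$ times a vector field of the diagonal action of $\mathrm{GL}_{N+1}$.
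\end{itemize}
Both kinds are regular on $\PP V\times\PP^N$ and tangent to $\calX$. The first includes $\lambda'\partial_{\lambda B}-\lambda\partial_{\lambda'B}$ for linear forms $\lambda,\lambda'$. It follows that at a point of $\PP^N(\Kbar)$ the admissible fields of degree $1$ span the tangent space of $\calX$ if the point is on $X$, and that of $\PP V\times\PP^N$ if it is not.

\begin{lemma}\label{trace}
Let $S$ be a closed point of $X$, and let $v_1,\dots,v_n$ be admissible fields whose degrees add up to $d-n-2$. Write $(\iota_{v_1}\cdots\iota_{v_n}\omega)|_S=u\,da$ with $u\in K(S)$. Then $\Tr_{K(S)/K}u=0$.
\end{lemma}
\begin{proof}
By multilinearity we may assume that each $v_i$ is of one of the two kinds. Pull the contraction back to a resolution of the closure of $S$ in $\calX$. Its trace is a section of $\omega_{\PP V}(M)=\calO(-1)$.
\end{proof}

From now on $r=d-2n-2$, and $m$ denotes the degree of $S$. The next statement is a form of \cite[Proposition 1.5]{HKM}.

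\begin{corollary}\label{CB}
Suppose $r\geq0$. Then $h_S(i)+h_S(r-i)\leq m$ for $0\leq i\leq r$. In particular $h_S(r)<m$, and $\Delta h_S(i)>0$ for $0\leq i\leq r+1$.
\end{corollary}
\begin{proof}
Choose $v_1,\dots,v_n$ of degree $1$ spanning the normal space of the closure of $S$, and multiply $v_1$ by $B\in P_r$. After trivializing $\calO_S(1)$, we obtain $u\neq0$ with $\Tr(uB)=0$ for all $B$. So $uP_i$ and $P_{r-i}$ have orthogonal images in the field $K(S)$.
\end{proof}

We call a closed point $S$ of degree $m=kd$ \emph{exceptional} if $k\leq d-3$ and $S$ is not cut out, although all points of smaller degree are.

\begin{lemma}\label{mindeg}
An integral curve $C$ containing an exceptional point $S$ has degree at least $\min(2k,d)$.
\end{lemma}
\begin{proof}
Otherwise $C\not\subset X$, and $C\cdot X-S$ is a nonzero effective cycle of degree less than $kd$. It contains a point $C'\cdot X$ with $\deg C'<k\leq\deg C$. This contradicts Lemma \ref{bezout}(1).
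\end{proof}

\begin{proposition}\label{linear}
If $S$ is exceptional, then $d\leq4n+4k-2$.
\end{proposition}
\begin{proof}
Suppose $d\geq 4n+4k-1$. Assume first that $\Delta h_S(i)=\Delta h_S(i+1)=e$ with $0<e\leq\min(i,2k-1)$. By Bigatti, Geramita and Migliore \cite[Theorem 3.6]{BGM}, the forms of degree at most $i$ vanishing on $S$ generate the saturated, $i$-regular ideal of a one-dimensional scheme of degree $e$. If $S$ were isolated in this scheme, regularity would give $h_S(i)=m$, whereas $\Delta h_S(i+1)>0$. So $S$ lies on a curve of degree at most $e$, contrary to Lemma \ref{mindeg}.

By Macaulay's theorem, $\Delta h_S(i)\leq i$ implies $\Delta h_S(i+1)\leq\Delta h_S(i)$. Hence, once $\Delta h_S(i)\leq\min(i,2k-1)$, the function $\Delta h_S$ decreases strictly until it vanishes. Corollary \ref{CB} then gives $\Delta h_S(i)\geq\min(i+1,2k,r+2-i)$. Summing, $kd\geq2k(r+3-2k)$, that is, $d\leq4n+4k-2$.
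\end{proof}

\begin{notation}
Until the end of Section \ref{quadrics} we assume $d\geq c_0n$, and $S$ is an exceptional point. The constants implied by $O(\cdot)$ are absolute, and $c_0$ is chosen large compared with all of them. By Proposition \ref{linear}, $k\geq d/5$. Lemma \ref{bezout}(2) applies to all curves of degree less than $k$. We put $s_0=10^5$.
\end{notation}

\begin{lemma}\label{interpolation}
The isolated zeros of polynomials $f_1,\dots,f_N$ on $\mathbb A^N$ impose independent conditions in degree $\sum(\deg f_i-1)$.
\end{lemma}
\begin{proof}
Write $f_i(x)-f_i(y)=\sum_jf_{ij}(x,y)(x_j-y_j)$ with $\deg f_{ij}<\deg f_i$, and let $J=\det(f_{ij})$. Let $A$ be the local algebra of the zero scheme at an isolated zero $p$, in the variables $y$. Then $J(p,y)$ generates the socle of $A$ \cite[Exercise 21.23]{Eisenbud}. For any other zero $q$, Cramer's rule gives $(q_j-y_j)J(q,y)=0$ in $A$ for all $j$, so $J(q,y)=0$. Apply to $J(x,y)$ a linear form on $A$ which is nonzero on the socle.
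\end{proof}

\begin{proposition}\label{dichotomy}
The point $S$ lies on an integral curve of degree at most $1.1k$, or in the smooth locus of an integral surface of degree at most $s_0$.
\end{proposition}
\begin{proof}
Fix $p\in S$. For $i\leq N-2$ let $a_i$ be the least degree in which the differentials of $I_S$ at $p$ span a space of dimension at least $i$, and put $t=N-i+1$. We claim that $\binom{b+t}{t}\leq m$ for $b<a_i$. If not, a general projection of $S$ to $\PP^t$ lies on a hypersurface of degree at most $b$. One of least degree is smooth at the image of $p$, since $S$ is a single Galois orbit. Its differential lies in a general $t$-dimensional subspace of $T_p^*\PP^N$, and in the span of the differentials of $I_S(b)$, which has dimension at most $N-t$. This is impossible.

Among the pairs $(b,t)$ with $b\geq1$, $3\leq t\leq N$ and $\binom{b+t}t\leq m$, at most $2N$ have $b\leq2$. The others satisfy $\max(b,t)^3\leq6m$ and $2^{\min(b,t)}\leq m$. Hence
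\[\textstyle\sum_{i\leq N-2}(a_i-1)\leq2N+O(m^{1/3}\log m)\leq d/100.\]
Choose $f_i\in I_S(a_i)$ with independent differentials at $p$. Their zero locus has a unique component $T$ through $S$, a surface which is smooth along $S$. If $s=\deg T$, projection to $\PP^3$ gives
\begin{equation}\label{surfacebound}
h_T(i)\geq\tbinom{i+3}3-\tbinom{i-s+3}3,
\end{equation}
where the last term is zero for $i<s$. Let $b=\lfloor d/100\rfloor$. If $s>s_0$, then $h_T(b)>m$, so some $f_{N-1}\in I_S(b)$ does not vanish on $T$.

Put $\sigma=\sum_{i<N}(\deg f_i-1)\leq d/50$. By Lemma \ref{interpolation} and Corollary \ref{CB}, no $f_N\in I_S(r-\sigma+1)$ makes $S$ an isolated zero of $f_1,\dots,f_N$. So $I_S(r-\sigma+1)$ vanishes on some component $C\supset S$ of $\{f_1=\dots=f_{N-1}=0\}$. Lemma \ref{interpolation}, applied to a general hyperplane section, gives $\Delta h_C(i)\geq\deg C$ for $i\geq\sigma$. Therefore
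\[kd\geq h_C(r-\sigma+1)\geq(r-2\sigma+2)\deg C\geq0.95\,d\deg C.\qedhere\]
\end{proof}

\section{Residual intersections}

In this section we exclude the first alternative of Proposition \ref{dichotomy}, away from planes and quadrics. Put $\varphi(a)=(3a^2+3a+2)/2$, the Hilbert function of a cubic surface.

\begin{lemma}\label{growth}
Let $C$ be an integral curve of degree $e\geq d$ lying on no surface of degree at most $2$. A general projection of $C$ to $\PP^3$ lies on no quadric. Moreover $h_C(a)\geq\varphi(a)$ for $a\leq e/10$, and also for $a\leq e/4$ if $C$ lies on a surface of degree at most $s_0$.
\end{lemma}
\begin{proof}
Let $N\geq4$, and suppose that the projections of $C$ from a dense set of $K$-points lie on surfaces of degree at most $2$. The cones over two of these surfaces meet in components of total degree at most $4$, so $C$ lies on an integral surface $T$ of degree at most $4$. Since $e>8$, a third cone contains $T$. Taking its vertex general gives $\deg T\leq2$, a contradiction. This proves the first claim by induction on $N$, and reduces the second to $N=3$.

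Let $a_1\geq3$ be the least degree of a form vanishing on $C$, and $a_2$ the least degree of such a form which is not a multiple of the first. Then $a_1a_2\geq e$. For $a<a_2$ we have $h_C(a)=\binom{a+3}3-\binom{a-a_1+3}3\geq\varphi(a)$.

A form of degree $a$ vanishing on $a+1$ general hyperplane sections vanishes on $C$. Thus $h_C(a)\leq(a+1)h_{C\cap H}(a)\leq(a+1)\Delta h_C(a+1)$, and $h_C(a)/(a+1)$ is nondecreasing. For $a\geq a_2$ and $x=a_1/a_2$ we get
\[\frac{h_C(a)}{a+1}\geq\frac{h_C(a_2-1)}{a_2}\geq\frac{a_2^3-(a_2-a_1)^3}{6a_2}\geq\frac e6(3-3x+x^2).\]
This is at least $e/6$, and at least $0.4e$ if $a_1\leq s_0$. Since $\varphi(a)/(a+1)\leq1.5a+1$, the lemma follows.
\end{proof}

\begin{proposition}\label{residual}
Suppose that $S$ lies on no surface of degree at most $2$, and let $C\supset S$ be an integral curve of degree $e$. Then $e>1.1k$. If $C$ lies on a surface of degree at most $s_0$, then $e>1.3k$.
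\end{proposition}
\begin{proof}
Suppose not. By Lemma \ref{mindeg}, $e=d+j$ with $0\leq j\leq0.3d$. If $C\subset X$, then $e=d$, and $C$ is planar by Proposition \ref{linear} and Lemma \ref{lifting} below, whose proof is independent of this section. So $C\not\subset X$, and
\[C\cdot X=S+Z\cdot X\]
for an effective one-cycle $Z$ of degree $z=e-k$. We have $j+3\leq z\leq0.3d$. By Lemma \ref{growth}, $h_C(a)\geq\varphi(a)$ for all $a\leq z$.

\emph{Step 1: the support of $Z$.} Let $Z'$ be a reduced subcurve of $Z$ of degree $\delta$, with $\gamma$ geometric connected components. It has $d\delta$ points on $C$. So a form of degree $a=\lfloor3\delta/4\rfloor$ vanishing on $Z'$ vanishes on $C$, and
\[\varphi(a)\leq h_{Z'}(a)\leq a\delta+\gamma\leq(a+1)\delta.\]
This forces $\delta\leq8$, and checking these values leaves three cases: $\delta=1$; $\delta=\gamma=2$; and $\delta=5$ with $\gamma\geq4$. In the second case $C$ lies in the $\PP^3$ spanned by $Z'$.

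In the third case $Z'$ has no subcurve of degree $3$ or $4$, so it consists of five conjugate disjoint lines. Project to $\PP^3$. Any three of the lines lie on a smooth quadric and carry $3d$ points of $C$. A geometric component of $C$ of degree $e'$ contains at most $3e'$ of these points, and at most $2e'$ unless it lies on the quadric. So the part of $C$ on the quadric has degree at least $3d-2e\geq0.4d$. The ten quadrics therefore cannot be distinct, and one of them contains four lines. By conjugation it contains all five. It is then defined over $K$ and contains $C$, contrary to Lemma \ref{growth}.

Thus $Z=\sum\mu_t\ell_t$ is supported on one line or on two skew geometric lines. They are defined over a field $K'$ with $[K':K]\leq2$, and each $Q_t=\ell_t\cap X$ is a single orbit over $K'$. Since $e<2d$, intersecting with a general hyperplane through $\ell_t$ shows that $C$ is irreducible over $K'$, and that it is smooth and not tangent to $\ell_t$ along $Q_t$.

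Let $R$ be the divisor $\sum\mu_tQ_t$ on $C$. Let $\tau$ be the transcendence degree over $\C$ of the field of definition of $C$ and the $\ell_t$. If $\partial_G$ kills this field, it fixes the points of $C\cap\ell_t$, and differentiating $F|_R=0$ gives $G|_R=0$. Hence
\begin{equation}\label{count}
h_R(d)\leq\tau.
\end{equation}
When working with $\ell_1$, we use general coordinates in which $\ell_1=\{x_2=\dots=x_N=0\}$ and $x_0,x_1$ vanish on $\ell_2$, if there is a second line. Bidegrees refer to $(x_0,x_1)$ and $(x_2,x_3)$.

\emph{Step 2: no geometric component of $C$ lies in a plane through some $\ell_t$.} Suppose that one component, and hence each, lies in a plane through $\ell_1$.

If $Z=z\ell_1$, we get an equivariant surjection from $Q_1$ to the set of these planes. It is not constant, so it is injective by Lemma \ref{lines}. Then $C$ has at least $d$ components, which must be lines. The line through $q\in Q_1$ meets $X$ at $q$ with multiplicity $z\geq3$, contrary to Lemma \ref{lines}.

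If there are two lines, the points of $Q_2$ lie in $d$ different planes through $\ell_1$. So $C$ consists of $d$ lines joining $Q_1$ to $Q_2$, and $\tau\leq2d+4n$. We may assume $\mu_1\geq2$. The forms of bidegrees $(d,0)$, $(0,d)$ and $(d-1,1)$ show that $h_R(d)\geq3d$, contrary to \eqref{count}.

It follows that $y=x_3/x_2$ defines a finite map of degree at most $j$ from the normalization $\tilde C$ to $\PP^1$.

\emph{Step 3: $h_R(d)=zd$.} Let $i<\mu_1$. The forms of bidegree $(d-i,i)$ vanish on $iQ_1$, and on $\mu_2Q_2$ if there are two lines. Up to a unit, their coefficients of order $i$ along $Q_1$ span the space generated by $x^ay^b$ with $a\leq d-i$ and $b\leq i$, where $x=x_1/x_0$. By symmetry it suffices to show that this space has dimension $d$.

The function $x$ generates the residue field of $Q_1$ over $K'$, so multiplication by $\langle1,x\rangle$ enlarges every nonzero proper subspace. This settles the case in which $y$ takes more than $i$ values on $Q_1$. Otherwise polynomials of degree at most $i$ in $y$ separate the fibers of $y$. Each fiber has at most $j\leq d-i$ points, and these are separated by the powers of $x$.

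\emph{Step 4: $\tau<(j+3)d$.} Let $\PP^\nu$ be the span of $C$, put $t=\max(1,\nu-3)$ and $a=j-t$, and let $\chi=\chi(\calO_{\tilde C})$. We claim that a general fiber of $y$ imposes independent conditions in degree $a$. This is clear if $t=1$. If $t>1$, there is only one line, and primitivity together with Step 2 shows that $C$ is geometrically irreducible. The fiber then spans at least a $\PP^t$, because it projects from $\ell_1$ onto a general hyperplane section of a nondegenerate curve in $\PP^{\nu-2}$. Its Hilbert function increases strictly until it stabilizes, which proves the claim.

So $y_*\calO_{\tilde C}(a)$ is generically generated by its sections and has no $H^1$. Therefore
\[ae+\chi=h^0(\calO_{\tilde C}(a))\geq h_C(a)\geq1.5a^2.\]

The span and the lines depend on at most $(\nu+5)N$ parameters. Fix them. By Step 2, $(x_0:x_2:x_3)$ maps $C$ birationally to a plane curve, and it sends $Q_1$ to $(1:0:0)$. On a smooth surface $\Sigma$, a family of reduced curves has dimension at most $h^0(\omega_{\tilde C}(-K_\Sigma))$, where $\tilde C$ normalizes the general member \cite[\S3B]{HM}. On the blow-up of $(1:0:0)$ this leaves at most $h^0(\omega_{\tilde C}(3H-Q_1))=3e-d-\chi$ parameters for the plane curve.

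To recover $C$ we need $x_1\in H^0(\tilde C,H)$ and $\nu-3$ sections of $H-Q_1$. This line bundle has degree $j$ and is positive on each component, so $h^0(H-Q_1)\leq2j$ and $h^0(H)\leq d+2j$. Altogether, using $\nu\leq t+3$ and $j=a+t$,
\begin{align*}
\tau&\leq(t+8)N+(a+3)e-1.5a^2+2j(t+1)\\
&=(j+3)d-t(d-a-2j-N-5)+8N+5a-a^2/2\\
&\leq(j+3)d-t(0.1d-N-5)+8N+13<(j+3)d.
\end{align*}
Since $z\geq j+3$, Steps 3 and 4 contradict \eqref{count}.
\end{proof}

\section{Points on surfaces of bounded degree}\label{surfaces}

Let $T$ be an integral surface of degree $s\leq s_0$ which contains $S$ in its smooth locus. Let $W\subset P_d$ be the space of $G$ such that $\partial_G$ kills the field of definition of $T$. It contains $F$. Its codimension $c$ is $O(n)$, because $T$ spans a linear space of bounded dimension.

A closed point in the base locus of $W$ would lie on $X$ and so impose at least $d$ conditions on $P_d$. Thus $W$ is base point free, and Green's theorem \cite[Theorem 2]{G88} gives
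\begin{equation}\label{green}
W\cdot P_j=P_{d+j}\qquad(j\geq c).
\end{equation}
By \eqref{move}, a point where $X$ is tangent to the smooth locus of a geometric component of $T$ would be a base point of $W$. So there are no such points.

Let $D$ be the normalization of $X\cap T$. For admissible fields $v_1,\dots,v_{n-1}$ of degree $1$, the pullback of $\iota_{v_1}\cdots\iota_{v_{n-1}}\omega$ to the total space of $D$ has the form $\alpha\wedge da$ with $\alpha\in H^0(D,K_D(-r-1))$. We can choose the $v_i$ so that $\alpha$ does not vanish on $S$. Suppose that $\sum B_lG_l=0$, where $B_l\in P_{r+1}$ and, for each $l$, either $G_l\in W$ or $B_l$ vanishes on $T$. Lemma \ref{trace} with $v_n=\sum B_l\partial_{G_l}$ reads
\begin{equation}\label{abel}
\sum_{p\in S}\alpha\Big(\sum_lB_l(p)\,\partial_{G_l}p\Big)=0.
\end{equation}

\begin{lemma}\label{tangent}
Let $s\geq3$ and $b=\lfloor0.99d\rfloor$. For $p\in S$, the differentials of $I_S(b)$ span at most a line in $T_p^*T$.
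\end{lemma}
\begin{proof}
Suppose that they span $T_p^*T$. Let $f_1,\dots,f_{N-2}\in I_T(s)$ be general. Together with $F$ they define a complete intersection curve $D'$, which is smooth at $S$ and generically smooth along $X\cap T$. We have $\omega_{D'}=\calO(r+1+w)$ with $w=O(n)$.

The trace map embeds the direct image of $K_D$ in $\omega_{D'}$. So a section of $K_D(j)$ is represented by a form of degree $j+r+1+w$, unique modulo the ideal of $D'$. Let $\kappa\in P_w$ represent $\alpha$; it does not vanish on $S$. For $u\in H^0(D,jH)$ write $\kappa u$ for the form representing $u\alpha$. Then $(\kappa u)(\kappa u')=\kappa\cdot\kappa uu'$ on $D'$.

Choose a $K$-rational family of vectors $n_p\in T_pT\otimes\calO(-d)$ with $dF(n_p)=1$. For $G\in W$ the vector $\theta_p(G)=\partial_Gp+G(p)n_p$ is tangent to $D$. By \eqref{green} and \eqref{abel}, the formula
\[\psi(GB)=\sum_{p\in S}B(p)\,\alpha(\theta_p(G))\qquad(G\in W,\ B\in P_{r+1})\]
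defines a linear form on $P_{d+r+1}$. It kills $FP_{r+1}$ and $P_{d+c}I_S(r+1-c)$, hence also the ideal of $D'$. Put $r'=r+1-2w$ and $\psi'(u)=\psi(\kappa\cdot\kappa u)$ for $u\in H^0(D,(d+r')H)$. Then $\psi'$ kills the product of $H^0(bH-S)$ and $H^0(L)$, where $L=(d+r'-b)H$.

Let $\Sigma$ be the fixed divisor of $|bH-S|$, and $E=bH-S-\Sigma$. By our assumption $\Sigma$ is disjoint from $S$. Green's $H^0$ lemma \cite[Theorem 4.e.1]{G84} states that, for a base point free subspace $U\subset H^0(E)$ on a smooth connected curve,
\begin{equation}\label{H0}
U\cdot H^0(L)=H^0(E+L)\quad\text{if}\quad h^1(L-E)\leq\dim U-2.
\end{equation}
Here $L-K_D\geq2H$. On a geometric component where $E$ is nontrivial we therefore have $h^1(L-E)\leq h^0(E-2H)\leq h^0(E)-2$, and where $E$ is trivial the conclusion is clear. So $\psi'$ kills all sections vanishing on $S+\Sigma$. It is thus a sum of linear forms supported on $S$ and on $\Sigma$. Changing the $n_p$ by vectors tangent to $D$, we may assume that it is supported on $\Sigma$.

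Fix $G\in W$. For all $u\in H^0(r'H)$ we have $\sum_p(\kappa^2u)(p)\alpha(\theta_p(G))=\psi'(Gu)$. By Serre duality there is $\eta\in H^0(K_D+S+\Sigma-r'H)$ with residue $\kappa^2\alpha(\theta_p(G))$ at each $p\in S$. Choose $A\in I_S(b)$ with $dA(n_p)\neq0$, independently of $G$. Then $A\eta$ is a regular section of $K_D(b-r')$, so it is represented by a form of degree $b+3w$. The value of this form at $p$ is
\[\kappa^3\,dA(\theta_p(G))=\kappa^3\big(G(p)\,dA(n_p)-(\partial_GA)(p)\big).\]
Hence multiplication by $\kappa^3dA(n_p)$ embeds $W|_S$ in $P_{b+3w}|_S$, and $h_S(d)-c\leq h_S(b+3w)$. But Corollary \ref{CB} gives $h_S(d)-h_S(b+3w)\geq r+1-b-3w>c$.
\end{proof}

\begin{proposition}\label{cubic}
If $3\leq s\leq s_0$, then $S$ lies on an integral curve $C\subset T$ of degree at most $1.3k$.
\end{proposition}
\begin{proof}
Let $A$ be a form of least degree $a$ which vanishes on $S$ but not on $T$. We have $a\geq k/s$ by Lemma \ref{mindeg}, and $a\leq0.82d$ by \eqref{surfacebound}. Since $h_S=h_T$ in degrees below $a$, Corollary \ref{CB} gives
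\begin{equation}\label{gap}
m\geq h_S(a-1)+h_S(r-a+1)\geq sa^2/2+\varepsilon d^2
\end{equation}
for an absolute constant $\varepsilon>0$.

The order of $A|_T$ at $S$ is $O(1)$. Indeed, the components of its divisor through $S$ have degree at least $k$, so there are $O(1)$ of them, counted with multiplicity. If one has multiplicity $\mu$ at $S$, a plane projection gives $m\mu(\mu-1)\leq(sa)^2$.

The derivations $A\mapsto\det(df_1,\dots,df_{N-2},dx_i,dx_j,dA)$ raise degrees by $O(n)$ and span the tangent space of the cone over $T$ along $S$. Applying $O(1)$ of them to $A$, we obtain a form of degree at most $a+O(n)\leq b$ whose divisor on $T$ is smooth at $S$ and contains it. Let $C$ be the component through $S$. Its degree $e$ is at most $sa+O(n)\leq sb$. By Lemma \ref{tangent}, every form in $I_S(b)$ vanishes on the divisor $2S$ of $C$.

The generic hyperplane sections of $C$ and $T$ are integral. By B\'ezout's theorem they have the same Hilbert function in degrees below $e/s$. So $\Delta h_C(i)\geq\min(si,e)-O(1)$, and
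\[h_C(b)\geq eb-e^2/2s-O(d).\]
If $I_S(b)\neq I_C(b)$, then $h_C(b)\leq m+h^0(\tilde C,bH-2S)\leq eb-m+e$. This gives $m\leq sa^2/2+O(nd)$, contrary to \eqref{gap}. Hence $h_C(b)\leq m$, and $e(b-e/2s)\leq kd+O(d)$. The left side increases with $e$ for $e\leq sb$. Since $1.3\,(0.99-1.3/6)>1$, we conclude that $e\leq1.3k$.
\end{proof}

\section{Points on planes and quadrics}\label{quadrics}

Now let $T\supset S$ be an integral surface of degree at most $2$. Geometrically it is a plane, a pair of planes, a quadric cone or a smooth quadric. It is smooth along $S$, since $S$ is not collinear, and we keep the notation of Section \ref{surfaces}. An isolated singular point of $T$ is rational, so it is not on $X$. Thus $D$ is the disjoint union of the smooth curves $D_i=X\cap T_i$, where the $T_i$ are the geometric components.

\begin{lemma}\label{rigid}
Let $K_0\subset K$ be a subfield containing $\C$ over which $T$ and $F|_T$ are defined. Then the class $[S]\in\Pic_{D/K_0}(K)$ is algebraic over $K_0$.
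\end{lemma}
\begin{proof}
Let $A$ be the smallest abelian subvariety of the Jacobian of $D$ with a translate containing the locus of $[S]$ over $\overline{K_0}$. We must show that $A=0$.

A derivation of $K/K_0$ has the form $\partial_G$ with $G\in W\cap I_T(d)$. For $B\in P_{r+1}$ we have $GB\in P_d\,I_T(r+1)$, so \eqref{abel} gives $\sum_pB\alpha(\partial_Gp)=0$. Let $U$ be the span of all the $\alpha$. Then any subspace of $U\cdot P_{r+1}\subset H^0(K_D)$ which is defined over $K_0$ vanishes on $A$.

Each $\alpha$ extends to a section of $\bigoplus_i\omega_{T_i}(2n+1)$, obtained by contracting $\Omega\wedge da$ with $v_1,\dots,v_{n-1}$. At a smooth point of $T_i$, the admissible fields of degree $1$ map onto the normal space of the total space of $T_i$. At a point on two planes these two surjections have different kernels, because $X$ is transverse to the common line if there is one. So their determinants are independent. Therefore our sections generate $\bigoplus_i\omega_{T_i}(2n+1)$ as a sheaf on $\PP^N$, except at the vertex of a cone, where they generate at least its product with the maximal ideal.

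By the Koszul complex, forms of degree at most $u$ which define a finite subscheme of $\PP^3$ generate its ideal in degrees at least $4u$. Hence $U\cdot P_{r+1}=H^0(K_D)$ for a plane or a smooth quadric. The same holds for two planes. Indeed, multiplying by the linear equations of one plane gives all sections on the other which vanish on the intersection, and sections generating $\calO(u)^2$ on a line or a point generate all sections in degrees at least $3u$. In these cases $A=0$.

For a cone, the space $U_1\subset H^0(K_D)$ of forms of degree $d-2$ through the vertex vanishes on $A$. So do the Gauss--Manin derivatives of its elements. For $\beta\in U_1$ and $G\in W$, the derivative of $\beta$ along $\partial_G$ has class $\pm\partial(G\beta)$ in $H^1(\calO_D)$, where $\partial\colon H^0(K_D(d))\to H^1(\calO_D)$ comes from the conormal sequence of $D\subset T$. The products $G\beta$ span $H^0(K_D(d))$, by \eqref{green} and because $F$ does not vanish at the vertex. The map $\partial$ is surjective by duality, since $\Omega_T|_D$ is an extension of $\calO(-1)$ by $\calO(-1)$ and has no sections. Hence $H^1(\calO_A)=0$.
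\end{proof}

\begin{proposition}\label{franchetta}
The line bundle $\calO_{D_i}(S)$ is the restriction of a Weil divisor class on $T_i$.
\end{proposition}
\begin{proof}
If $T$ is defined over $\C$, the total space of $X\cap T$ is a projective bundle over $T$, and the claim follows. Otherwise choose a coefficient $t=a_I$ on which $T$ depends. Regard $K$ as the function field of $\PP^1$ over the field generated by the other coefficients.

\emph{Step 1: the choice of a pencil.} Let $\mathcal I\subset\C[x]_2\otimes\calO_{\PP^1}$ be the subbundle with generic fiber $I_T(2)$. The quotient $\mathcal Q$ has rank at most $12$ and degree $h>0$. Choose a line subbundle $\mathcal G\subset\mathcal Q$ of degree at least $h/12$, with preimage $\mathcal I'$. Let $k_1\subset K$ be the field of definition of the generic fibers of $\mathcal I$ and $\mathcal I'$. Its transcendence degree is less than some $c'=O(n)$. Let $G_0\in k_1[x]_2$ generate $\mathcal G$ generically. Put $i=\lfloor d/2\rfloor$ and $G=G_0^ix_l^{d-2i}$, where $x_l$ does not vanish on $T$.

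For $G'\in V$, the derivation $\partial_{G'}$ preserves every local ring $\calO_w$ of $\PP^1$. Differentiating the two subbundles, and recording the coefficient of $x_0^d$, gives a map
\[\phi\colon V\otimes\calO\to\mathcal Hom(\mathcal I,\mathcal Q)\oplus\mathcal Hom(\mathcal I',\mathcal Q/\mathcal G)\oplus\calO.\]
The target is a sum of line bundles of degree at most $2h$. So the image of $\phi$ has rank at most $c'$ and degree at most $2c'h$. The image of $\mathcal I\cdot\C[x]_{d-2}$ has degree at least $-c'h$. The quotient $\mathcal R$ of these two images is globally generated, of degree at most $3c'h$.

We have $ih/12>6c'h$. Hence the map $\mathcal G^i\to\mathcal R$ defined by $G$ lands in the torsion subsheaf. If $b_w$ is the length of the torsion at $w$, then $\sum b_w\deg w\leq3c'h$.

For each $w$, choose $u_w\in k_1$ such that $u_wG_0$ generates $\mathcal G$ at $w$. One can take the inverse of a coordinate of $G_0$ in a local basis of $\mathcal Q$ made of monomials. Let $\pi_w$ be a uniformizer. By the above there is $G_w\in V\otimes\calO_w$ with $\phi(G_w)=0$ and $G_w|_T=\pi_w^{b_w}u_w^iG|_T$. The derivation $\partial_{G_w}$ preserves $\calO_w$, kills $k_1$, and sends $F$ to $G_w$.

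\emph{Step 2: continuation along the pencil.} Let $K_0$ be generated by $k_1$ and the coefficients of $F|_T$, and let $K_1$ be its algebraic closure in $K$. The derivations $\pi_w^{-b_w}u_w^{-i}\partial_{G_w}$ all kill $k_1$ and send $F|_T$ to $G|_T$. So they restrict to one and the same derivation $\xi$ of $K_1$. Consider the ring homomorphism
\[K_1\to K_1[[\lambda]],\qquad z\mapsto z(\lambda)=\sum z_l\lambda^l,\quad z_l=\xi^lz/l!.\]
We claim that each $z(\lambda)$ is rational.

Put $\rho_w=2b_w+i\,w(u_w)$, so that $\sum\rho_w\deg w\leq6c'h-ih/12<0$. If $z\in\calO_w$, then $w(z_l)\geq-l\rho_w$. The Hankel determinant $\Delta_l(z)=\det(z_{a+b+1})_{0\leq a,b<l}$ then has valuation at least $-l^2\rho_w$. Its matrix consists of coefficients of $(z(\lambda)-z(\mu))/(\lambda-\mu)$, which shows that $\Delta_l(z)=\pm z^{2l}\Delta_l(1/z)$. So for every $z\neq0$ and every $w$,
\[w(\Delta_l(z))\geq-l^2\rho_w+2l\min(0,w(z)).\]
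By the product formula $\Delta_l(z)=0$ for large $l$. Kronecker's criterion proves the claim.

By Lemma \ref{rigid}, $[S]$ is defined over $K_1$. Our homomorphism therefore produces a $K(\lambda)$-point $[S_\lambda]$ of the Picard scheme of the curve $D_\lambda$ cut by $F+\lambda G$, which specializes to $[S]$ at $\lambda=0$.

\emph{Step 3: the Picard group of the pencil.} Work on one component $T_1$. Non-integral curves have codimension at least $d-1$ in $|\calO_{T_1}(d)|$, while the locus of $F|_{T_1}$ over $\overline{k_1}$ has codimension $O(n)$. So all members of the pencil with $\lambda\in\Kbar$ are integral.

Let $\Sigma_a$ be the geometric components of $\{G=0\}$ on $T_1$. They and their conjugates have total degree at most $6$. By Lemma \ref{bezout}(2), they meet $D_1$ transversely in disjoint sets $\Xi_a$, and the Galois stabilizer of $\Sigma_a$ is transitive on $\Xi_a$. The stabilizer of the pair $(T_1,\Sigma_a)$ is also transitive. It is smaller only when $\Sigma_a$ is the common line of two planes, and then it has index two in a group which acts primitively by Lemma \ref{lines}.

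A closed point of the curve $D_{\lambda}\cap T_1$ over $\Kbar(\lambda)$ is either a base point of the pencil or comes from a curve on $T_1$. A divisor on $T_1$ whose restriction is supported at base points is a combination of the $\Sigma_a$ and members of the pencil. Hence
\[\Pic(D_\lambda\cap T_1)/\Cl(T_1)\cong\textstyle\bigoplus_a\Z^{\Xi_a}/\Z(1,\dots,1).\]
By transitivity this group has no nonzero Galois invariants. By Tsen's theorem, $[S_\lambda]$ is represented by a line bundle over $\Kbar(\lambda)$. So it comes from $\Cl(T_1)$. Now set $\lambda=0$.
\end{proof}

\begin{proposition}\label{noquadric}
An exceptional point lies on no surface of degree at most $2$.
\end{proposition}
\begin{proof}
On a plane or a quadric cone, every reflexive sheaf of rank one has $H^1=0$. In these cases the section defining $S$ lifts to each $T_i$ by Proposition \ref{franchetta}. Then $S$ is cut out by Lemma \ref{bezout}(1).

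Let $T$ be a smooth quadric. Put $L=\calO_D(S)=\mathcal M|_D$ and $E=K_D-L$. If we could take $\mathcal M=\calO(a,b)$ with $a,b<d$, then $H^1(\mathcal M(-d))=0$ and $S$ would be cut out. So neither $L$ nor $E$ is the restriction of an effective class. On the other hand, an effective $K$-divisor on $D$ of degree less than $m$ is cut out by a curve, which lies on $T$ by B\'ezout's theorem. In particular $H^0(L-H)=0$.

We first show that
\begin{equation}\label{surj}
W\cdot H^0(E+ldH)=H^0(E+(l+1)dH)\qquad(l\geq0).
\end{equation}
For $l\geq1$ this follows from \eqref{green}, since $H^1(E+H)=0$ makes $E$ $2$-regular.

For $l=0$ put $u=d-2-k\geq1$. Then $\deg E=(k+2u)d$ and $h^0(E)\geq ud+1$. Let $Z\neq0$ be an effective $K$-divisor on $T$. Then $E-(2u+1)Z$ has degree less than $m$, so it has no sections. As $|Z|$ is base point free, the differences $h^0(E-iZ)-h^0(E-(i+1)Z)$ do not increase with $i$. Hence
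\begin{equation}\label{drop}
h^0(E)-h^0(E-Z)\geq(ud+1)/(2u+1)>d/3.
\end{equation}

Let $\psi$ be a $K$-linear form on $H^0(E+dH)$ which kills $W\cdot H^0(E)$. It kills $P_d\cdot U$ for a subspace $U\subset H^0(E)$ of codimension at most $c$. Let $\Sigma$ be the base divisor of $U$. The case $0<\deg\Sigma<m$ contradicts \eqref{drop}. If $\deg\Sigma\geq m$, then $E-\Sigma$ has $h^0,h^1\geq2$ and Clifford index at most $2c$. But $D$ has gonality at least $d$, since $K_D=\calO(d-2)$, and the Clifford index of a curve is at least its gonality minus $3$ \cite{CM}. So $\Sigma=0$. By \eqref{drop}, $h^1(dH-E)=h^0(E-2H)\leq\dim U-2$. Now \eqref{H0} gives $\psi=0$, which proves \eqref{surj}.

Put $N_l=H^1(T_\Kbar,\mathcal M(-ld))$. Multiplication $F\colon N_{l+1}\to N_l$ is injective for $l\geq1$. Suppose that $\chi\in N_{l+1}$ satisfies $W\chi\subset FN_{l+1}$. By \eqref{surj} and Serre duality $\chi|_D=0$, so $\chi\in FN_{l+2}$.

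Let $J=\ker(F\colon N_1\to N_0)$. We prove by induction that $J\subset F^lN_{l+1}$ for all $l$. Assume this for $l$, and let $F^l\chi\in J$. For $G\in W$, the derivation $\partial_G$ acts on the spaces $N_l$. Applied to $F^{l+1}\chi=0$, it gives $F^l\chi_1=0$, where
\[\chi_1=(l+1)(\partial_GF)\chi+F\,\partial_G\chi.\]
If $l=0$, then $\chi_1=0$. If $l\geq1$, then $F^{l-1}\chi_1\in J\subset F^lN_{l+1}$, so $\chi_1\in FN_{l+1}$ by injectivity. In both cases $G\chi\in FN_{l+1}$. Thus $\chi\in FN_{l+2}$, as required.

Since $N_l=0$ for large $l$, we get $J=0$. So every section of $L$ lifts to $\mathcal M$, and $S$ is cut out.
\end{proof}

\section{Proof of Theorem \ref{main}}

The lifting theorem used in \cite{HKM} assumes $d>2(n+k)$. The following lemma covers the range we need.

\begin{lemma}\label{lifting}
Let $k\leq d-2$. If all points of degree at most $kd$ on $X$ are cut out, then so are all subvarieties of degree $kd$.
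\end{lemma}
\begin{proof}
Let $Z\subset X$ be integral of degree $kd$ and dimension $\rho\geq1$. Let $\Lambda$ be the linear space $x_i=\sum_{j\leq N-\rho}b_{ij}x_j$, for $i>N-\rho$, with indeterminate $b_{ij}$. The algebraic closure of $\C(b_{ij})$ is isomorphic to $\C$, so the hypothesis applies to the reduced zero-cycle $Z\cap\Lambda$. It equals $C\cdot X$ for a reduced curve $C$ of degree $k$, which is unique and hence defined over $K(b_{ij})$. A form of degree less than $d$ vanishing on $Z\cap\Lambda$ vanishes on $C$. In particular $C\subset\Lambda$.

Write $\partial_{ij}=\partial/\partial b_{ij}$. For $p\in Z\cap\Lambda$ we have $\partial_{ij}p=x_j(p)t_i$, with $t_i\in T_pZ$ independent of $j$. So for $A\in I_C(k)$, the form $x_{j'}\partial_{ij}A-x_j\partial_{ij'}A$ vanishes on $Z\cap\Lambda$. It has degree $k+1<d$, so it vanishes on $C$. Cones show that $I_C(k)$ defines $C$ at its smooth points. At such a point, the normal vectors along which $C$ moves under the $\partial_{ij}$ therefore span a space of dimension at most $\rho$.

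Hence the curves $C$ sweep out a variety $Y\supset Z$ over $K$ of dimension at most $\rho+1$. Each geometric component of $Y$ meets $\Lambda$ in a set containing a component of $C$. So it has dimension $\rho+1$, and by Bertini's theorem the intersection is that component. Thus $Y\cap\Lambda=C$, $\deg Y=k$, and $Y\cdot X=Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that some point of degree at most $kd$ is not cut out. One of least degree is exceptional. In range (a) this contradicts Proposition \ref{linear}. In range (b) it lies on no surface of degree at most $2$, by Proposition \ref{noquadric}. Propositions \ref{dichotomy} and \ref{cubic} then give a curve which is excluded by Proposition \ref{residual}.

By Lemma \ref{lifting}, all subvarieties of degree at most $kd$ are cut out, and hence so are all effective cycles of degree $kd$. The proof of Lemma \ref{bezout}(2) shows that $Y\mapsto Y\cdot X$ sends distinct integral varieties of degree at most $k$ to distinct integral subvarieties. This gives uniqueness. The last assertion is the following example.
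\end{proof}

\begin{example}\label{sharp}
We use residuation; compare \cite[\S8]{HKM} and the curves of \cite{V89}. Let $n\geq2$ and $d\geq4$. In a coordinate $\PP^3$ take $\ell=\{x_2=x_3=0\}$ and $\ell'=\{x_0=x_1=0\}$. For $q\in\ell\cap X$, let $L_q$ be the tangent line to $X$ at $q$ which meets $\ell'$.

The restrictions of $F$, $\partial F/\partial x_2$ and $\partial F/\partial x_3$ to $\ell$ are independent generic forms. So the $L_q$ are $d$ generic transversals of $\ell$ and $\ell'$. They are pairwise skew, and no third line meets them all. The other coefficients of $F|_{L_q}$ are generic, so $L_q\cdot X=2q+S_q$, where $S_q$ consists of $d-2$ distinct points off $\ell\cup\ell'$. The union $S$ of the $S_q$ is a closed point of degree $d(d-2)$.

Suppose that a curve $C$ of degree $d-2$ contains $S$. Then $C\cdot X=S$, so $C$ lies in our $\PP^3$ and contains none of $\ell$, $\ell'$ and the $L_q$. A general plane through $L_q$ meets $C$ only in $S_q$. Hence each geometric component of $C$ lies in a plane through $L_q$, for every $q$. It is then a line meeting all the $L_q$, a contradiction.
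\end{example}

\section{Density of points in large dimension}

In this section $\KK$ is any field of characteristic zero, and $W$ is a finite-dimensional $\KK$-vector space. A \emph{system} $\Phi$ is a finite list of forms of positive degree on $W$. Its \emph{rank} is the codimension of the locus where their differentials are dependent, and is infinite if this locus is empty. We attach two further systems to $\Phi$.
\begin{itemize}
\item For $w\in W^l$, the system $\Phi_w$ consists of the members of $\Phi$ and all their iterated derivatives of positive degree in the directions $w_1,\dots,w_l$.
\item The system $\Phi^{(l)}$ on $W^l$ consists of the coefficients of the polynomials $\phi(\sum t_jw_j)$ in $t$, for $\phi\in\Phi$.
\end{itemize}
The words \emph{bounded} and \emph{large} are meant in terms of the numbers and degrees of the polynomials and the number of vectors involved, independently of $\KK$ and $\dim W$. The first two lemmas are variants of results in \cite{KZ,BDS}.

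\begin{lemma}\label{rank}
Let $\Phi$ have large rank. Then $\Phi_w$ has large rank for all $w$ outside a closed subset of large codimension, and $\Phi^{(l)}$ has large rank. All geometric fibers of $\Phi$ are nonempty and of bounded codimension.
\end{lemma}
\begin{proof}
Fix a nontrivial linear combination of the differentials of the members of $\Phi_w$ at $y$, and consider its zero locus in the space of pairs $(w,y)$. The terms coming from $\phi\in\Phi$ are homogeneous of degree $\deg\phi-1$. Passing to the part of highest degree does not increase the codimension. On the subspace $w_j=t_jy$, for general scalars $t_j$, this part becomes a nontrivial combination of the $d\phi(y)$. So the locus has codimension at least the rank of $\Phi$. Varying the combination lowers the codimension by a bounded amount. Considering the fibers over $W^l$ gives the first claim.

The differentials of $\Phi^{(l)}$ at $w$ are independent whenever the linear members of $\Phi_w$ are. This gives the second claim. Finally, the zero fiber of $\Phi$ has the expected dimension, so $\Phi$ is a homogeneous regular sequence and defines a faithfully flat map.
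\end{proof}

\begin{lemma}\label{geometric}
Let $\Theta$ have large rank. Over an extension of $\KK$ of bounded degree, $\{\Theta=0\}$ contains a unirational variety of bounded codimension.
\end{lemma}
\begin{proof}
We induct on the largest degree, the linear case being clear. Write $\Theta=(\theta_1,\dots,\theta_l)$. By Lemma \ref{rank}, a general linear section of a fiber of $\Theta^{(l+1)}$ provides $u=(u_0,\dots,u_l)$, over an extension of bounded degree, such that $\theta_i(\sum t_ju_j)=t_0^{\deg\theta_i-1}t_i$ and $\Theta_u$ has large rank. Apply the induction hypothesis to $\Theta_u\setminus\Theta$. The map $y\mapsto y+u_0-\sum\theta_i(y)u_i$ sends its zero locus into $\{\Theta=0\}$, with fibers of bounded dimension.
\end{proof}

Given one rational solution, no field extension is needed. The parameter $\delta$ and the auxiliary system $\Gamma$ below are there to make the induction work.

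\begin{proposition}\label{unirational}
Let $\Phi,\Gamma$ be systems, and let $o\in W$ be such that $(\Phi\cup\Gamma)_o$ has large rank. For $\phi\in\Phi$ let $c_\phi\in\KK[\delta]$ have degree at most $\mu$ and satisfy $c_\phi(0)=\phi(o)$. Then
\[\{(\delta,x):\phi(x)=c_\phi(\delta)\text{ for all }\phi\in\Phi\}\subset\mathbb A^1\times W\]
contains a $\KK$-unirational variety of bounded codimension on which the map $(\delta,\Gamma)$ is dominant.
\end{proposition}
\begin{proof}
We induct on the number of members of $\Phi$ of each degree, ordered lexicographically from the top degree, for all $\Gamma$ and all $\mu\geq1$ at once. If $\Phi$ is linear, the claim follows from Lemma \ref{rank}. Otherwise let $\phi_0\in\Phi$ have the largest degree $d_0\geq2$. We construct a rational curve on which all equations but one hold identically, and the last has a new rational root.

\emph{Step 1: conjugate linear spaces.} Apply Lemma \ref{geometric} to $(\Phi_o)^{(\mu)}$. Let $\KK(\beta)$ be the resulting extension, with $\beta\neq0$, and let $\beta_1,\dots,\beta_e$ be the conjugates of $\beta$. The tuples of conjugates of rational points of a unirational variety over $\KK(\beta)$ are dense in the product of its conjugates. By Lemma \ref{rank} we can therefore find conjugate tuples $(w_{a1},\dots,w_{a\mu})$, for $1\leq a\leq e$, and vectors $n_\phi\in W$, such that:
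\begin{itemize}
\item $\Phi$ is constant on each affine space $o+\langle w_{a1},\dots,w_{a\mu}\rangle$;
\item the differential of $\Phi$ at $o$ is invertible on the span of the $n_\phi$;
\item $(\Phi\cup\Gamma)_{(o,w,n)}$ has large rank.
\end{itemize}

Put $l=e\mu$, $q=\prod_a(1-\beta_at)^\mu$ and $\varrho=t/\prod_a(1-\beta_at)$. Write
\[\gamma(t)=\sum_{a,j}\Big(\frac t{1-\beta_at}\Big)^jw_{aj}=\frac{v_1t+\dots+v_lt^l}q.\]
The $v_i$ are defined over $\KK$ and are obtained from the $w_{aj}$ by an invertible linear substitution.

Let $A_j=\{p/q^j:\deg p\leq jl\}$ and $A_{-1}=0$. The Taylor term of degree $j\geq1$ of $\phi\in\Phi$ at $o$, evaluated at $\gamma(t)$, lies in $A_{j-1}$. Indeed, each of its monomials involves at least two different indices $a$, so its poles have order at most $\mu(j-1)$.

\emph{Step 2: a family of curves.} For $y\in W$ set
\[x(t,y)=o+\frac\delta q\big(v_1t+\dots+v_{l-1}t^{l-1}+yt^l+\delta z\big).\]
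Here $z$ is a combination of the $n_\phi$ with coefficients in $t\,\KK[\delta,t]$, of degree less than $l$ in $t$. Solving successively for its coefficients in $t$, we choose it so that
\[g_\phi:=\phi(x(t,v_l))-c_\phi(\delta^2\varrho)\equiv0\pmod{t^l}\qquad(\phi\in\Phi).\]
By Step 1, and because $\varrho^j\in A_1$ for $j\leq\mu$, the coefficient of $\delta^i$ in $g_\phi$ lies in $A_{\min(i-1,\deg\phi)}$.

Let $\eta=\delta t^l/q$ and $R_j=\sum_{i\leq j}\delta^iA_i[\delta]$. Thus $R_j$ is the $\KK[\delta]$-span of the monomials of degree $j$ in $1,\delta t/q,\dots,\delta t^l/q$. An element of $A_j$ divisible by $t^l$ lies in $(t^l/q)A_{j-1}$. Therefore
\begin{equation}\label{rees}
g_\phi\in\delta\eta R_{\deg\phi-1},\qquad\text{and also}\qquad\delta\eta^{d_0}/t\in\delta\eta R_{d_0-1}.
\end{equation}

Let $u$ be the tuple formed by $o,v_1,\dots,v_{l-1}$ and the $n_\phi$. Taylor's formula gives
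\[\phi(x(t,y))-\phi(x(t,v_l))=\sum_{\psi\in\{\phi\}_u}m_\psi\big(\psi(y)-\psi(v_l)\big),\]
where $m_\phi=\eta^{\deg\phi}$. The $m_\psi$ for the derivatives along $o,v_1,\dots,v_{l-1}$, together with $m_\phi$, span $\eta R_{\deg\phi-1}$ over $\KK[\delta]$. By \eqref{rees} there are $b_\psi\in\delta\,\KK[\delta]$ of bounded degree with
\[g_\phi+\sum_{\psi\in\{\phi\}_u}m_\psi b_\psi=\begin{cases}0&\phi\neq\phi_0,\\ \delta\eta^{d_0}/t&\phi=\phi_0.\end{cases}\]

\emph{Step 3: induction.} Put $c'_\psi=\psi(v_l)+b_\psi$. Apply the induction hypothesis to the systems $\Phi_u\setminus\{\phi_0\}$ and $\Gamma_u\cup\{\phi_0\}$, the point $v_l$, and the polynomials $c'_\psi$. We obtain a unirational variety $Y$ of bounded codimension on which $(\delta,\phi_0,\Gamma_u)$ is dominant. For $(\delta,y)\in Y$ we have $\phi(x(t,y))=c_\phi(\delta^2\varrho)$ identically in $t$ if $\phi\neq\phi_0$, while
\[\phi_0(x(t,y))-c_{\phi_0}(\delta^2\varrho)=\eta^{d_0}\big(\delta/t+\phi_0(y)-c'_{\phi_0}(\delta)\big).\]
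Set $t=\delta/(c'_{\phi_0}(\delta)-\phi_0(y))$. Then $(\delta,y)\mapsto(\delta^2\varrho(t),x(t,y))$ is a rational map from $Y$ to the variety in the statement. Its fibers have dimension at most $2$, since $\delta,t,x$ determine $y$.

Finally, $(\delta,t,\Gamma_u)$ is dominant on $Y$, and for general $\delta,t$ the vector $\Gamma(x(t,y))$ is a surjective affine function of $\Gamma_u(y)$. So $(\delta^2\varrho(t),\Gamma(x(t,y)))$ is dominant, and the image of $Y$ is as required.
\end{proof}

\begin{remark}\label{ma}
Ma \cite{Ma} conjectured that for $d\geq4$ the only rational points of a generic marked hypersurface are its marked points. The form $F$ has rank $n+2$, and a marked point avoids the bad locus of Lemma \ref{rank}. So for $n\gg d$ and at least one marking, Proposition \ref{unirational} gives infinitely many rational points in characteristic zero.
\end{remark}

To finish, we use Weil restriction as in \cite[Theorem 7.1]{HKM}, and linear sections in the manner of Riedl and Yang \cite{RY}.

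\begin{proof}[Proof of Theorem \ref{dense}]
Let $m=kd$, and first let $n=n_0$ be large. A general rational curve of degree $k$ over $\C$ meets $X$ in a single closed point. Let $L$ be its residue field and $o\in L^{n+2}$ a lift. By Lemma \ref{rank}, $\{F\}_o$ has large rank.

Regard $W=L^{n+2}$ as a $K$-vector space, so that a point of $W_\Kbar$ is a tuple $x=(x^1,\dots,x^m)$ of vectors. Split $\{F\}^{(m)}$ into the forms $F(x^a)$ and the remaining coefficients. The spans of the two parts are Galois invariant, so they have bases $\Phi$ and $\Gamma$ over $K$.

Apply Proposition \ref{unirational} to $\Phi$ at $o$, with $c_\phi=0$ and no auxiliary system. The $K$-points of $\{\Phi=0\}$ are then dense in a subvariety of bounded codimension. By Lemma \ref{rank}, for one of them, $o'$, the system $(\Phi\cup\Gamma)_{o'}$ has large rank. Apply the proposition again, at $o'$ and with $\Gamma$. As $x$ runs over the $K$-points of $\{\Phi=0\}$, the forms $F(\sum t_ax^a)$ are dense in the space $V_0$ of degree $d$ forms in $t_1,\dots,t_m$ without pure powers. A general member of $V_0$ is not a cone. For such $x$ the $x^a$ are linearly independent, so they form a closed point of degree exactly $m$.

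For any $n$, let $\mathcal Z_n\subset(\C^{n+2})^m\times V$ be the Zariski closure of the loci swept out by all closed points of degree $m$ on $X_{n,d}$, with all orderings and lifts. We have shown that $\mathcal Z_{n_0}$ dominates $V_0$. The set $\mathcal Z_n$ is invariant under $\mathrm{GL}_{n+2}$. It contains $(x,f)$ whenever the $x^a$ lie in $\C^{n_0+2}$ and $(x,f|_{\C^{n_0+2}})\in\mathcal Z_{n_0}$.

Now let $n\gg n_0$, and let $(x,f)$ be general subject to $f(x^a)=0$ for all $a$. There is $(x',f')\in\mathcal Z_{n_0}$ with the same image in $V_0$. The linear maps $\C^{n_0+2}\to\C^{n+2}$ which send $x'$ to $x$ and pull $f$ back to $f'$ form a fiber of $(\{f\}_x)^{(n_0+2-m)}$. By Lemma \ref{rank} this fiber is nonempty of bounded codimension, so it contains an injective map. Hence $(x,f)\in\mathcal Z_n$, which proves the density.

For the last assertion, a curve of degree $k$ spans at most a $\PP^{2k-1}$, while $kd>2k$ general points of $X$ are linearly independent.
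\end{proof}

\section{Open problems}

Theorems \ref{main} and \ref{dense} leave a wide range of dimensions undecided, since the bound on $n$ coming from the induction in Proposition \ref{unirational} is enormous.

\begin{question}
Let $n(d)$ be the least $n$ for which $X_{n,d}$ has a point of degree $d$ that is not collinear. For $d\geq3$ we know that $(d-3)/4<n(d)<\infty$. Is $n(d)/d$ bounded?
\end{question}

At the threshold itself, Example \ref{sharp} gives one family of exceptions. The count in Proposition \ref{residual} leaves room for others, on curves of degree $d+j$ with contact of order $j+2$ at $d$ collinear points.

\begin{question}
For $d\gg n$, which points of degree $d(d-2)$ on $X_{n,d}$ are not cut out?
\end{question}

\end{document}
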